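\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\bar{M}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate fully nonlinear parabolic equations]
{Estimates for Degenerate Fully Nonlinear Parabolic Equations on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove {\em a priori} estimates up to second order, and up to the boundary, for parabolic equations of Hessian type on an arbitrary compact Riemannian manifold. The only hypotheses are ellipticity, concavity and the existence of an admissible subsolution. In particular the equation may degenerate. This answers questions of Guan, Shi and Sui. The same proof gives $C^{1,1}$ solutions of the degenerate elliptic Dirichlet problem, with no condition on the shape of the boundary.
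\end{abstract}

\maketitle

\section{Introduction}

Let $(\bM, g)$ be a compact connected Riemannian manifold of dimension $n \geq 2$, with interior $M$ and smooth, possibly empty, boundary $\partial M$. Let $\chi$ be a smooth symmetric $(0,2)$ tensor, and write $\lambda[u]$ for the eigenvalues of $\nabla^2 u + \chi$. We study the equation
\begin{equation}\label{eq}
f(\lambda[u]) = u_t + \psi \quad \mbox{in } \ol{M_T} := \bM \times [0,T]
\end{equation}
with the conditions
\begin{equation}\label{ib}
u = \varphi^b \;\mbox{ at } t = 0, \qquad
u = \varphi^s \;\mbox{ on } \partial_s M_T := \partial M \times [0,T].
\end{equation}
The data $\psi, \varphi^b, \varphi^s$ are smooth unless we say otherwise.

The function $f$ is smooth and symmetric on a symmetric open convex set $\Gamma \subset \R^n$ with
\[ \Gamma + \Gamma_n \subset \Gamma \subset \{\lambda_1 + \dots + \lambda_n > 0\}, \]
where $\Gamma_n$ is the positive cone. The cones of Caffarelli, Nirenberg and Spruck \cite{CNS3} are such sets. A function is {\em admissible} if $\lambda[u] \in \Gamma$ at every point. Our only structure conditions are
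\begin{equation}\label{str}
f_i := \frac{\partial f}{\partial \lambda_i} > 0 \;\; (1 \leq i \leq n), \qquad f \mbox{ is concave in } \Gamma.
\end{equation}
A {\em subsolution} is an admissible function $\ul u \in C^{2,1}(\ol{M_T})$ (two derivatives in $x$, one in $t$) such that
\begin{equation}\label{sub}
f(\lambda[\ul u]) \geq \ul u_t + \psi \mbox{ in } \ol{M_T}, \quad
\ul u \leq \varphi^b \mbox{ at } t = 0, \quad
\ul u = \varphi^s \mbox{ on } \partial_s M_T.
\end{equation}
Since $\Gamma$ need not be a cone, \eqref{eq} includes the equation
\begin{equation}\label{eqexp}
f(\lambda[u]) = e^{u_t + \psi};
\end{equation}
one replaces $f$ by $\log f$ and $\Gamma$ by $\{f > 0\}$.

Guan, Shi and Sui \cite[Theorem 1.1]{GSS} bounded $|\nabla^2 u|$ for \eqref{eqexp} in terms of $|u|_{C^1}$, given a subsolution and three further hypotheses. With
$\sup_{\partial\Gamma} f := \sup_{\lambda_0 \in \partial \Gamma} \limsup_{\lambda \to \lambda_0} f(\lambda)$, these are
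\begin{gather}
\sup_{\partial \Gamma} f \leq 0, \label{nondeg}\\
\lim_{R \to \infty} f(R, \dots, R) = \infty, \qquad
\sum f_i \lambda_i \geq - K_1 \Big(1 + \sum f_i\Big) \mbox{ on } \{a \leq f \leq b\}, \label{extra}
\end{gather}
the last for all $b > a > 0$ and some $K_1 = K_1(a,b)$. Their gradient estimate needs one more assumption, on $\Gamma$, $f$, $\chi$ or the curvature of $M$. They expected \eqref{extra} to be unnecessary. They also asked for the boundary estimate in the degenerate case, that is, without \eqref{nondeg}, and for a gradient estimate with no extra assumption. Our main theorem settles all three points.

\begin{theorem}\label{main}
Assume \eqref{str} and let $\ul u$ be a subsolution. Then every admissible solution $u \in C^4(\ol{M_T})$ of \eqref{eq}--\eqref{ib} satisfies
\begin{equation}\label{est}
|u| + |u_t| + |\nabla u| + |\nabla^2 u| \leq C \quad \mbox{in } \ol{M_T}.
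\end{equation}
If $\partial M \neq \emptyset$, the constant $C$ depends only on $(\bM, g)$, $\chi$, the norms
\[ |\psi|_{C^2}, \quad |\varphi^b|_{C^4}, \quad |\varphi^s|_{C^4}, \quad |\ul u|_{C^{2,1}}, \]
a compact set $\mathcal K \subset \Gamma$ containing the values of $\lambda[\ul u]$ and $\lambda[\varphi^b]$, and the restriction of $f$ to a neighborhood of $\mathcal K$. If $M$ is closed, $C$ depends in addition on $\sup (u - \ul u)$.
\end{theorem}

\begin{remark}
The constant does not depend on the distance from $\lambda[u]$ to $\partial \Gamma$ at positive times, and it has no explicit dependence on $T$. The $C^k$ norms count derivatives in $x$ and $t$ alike, so more derivatives of the data enter than in \cite{GSS}. A solution which is smooth only for $t > 0$ is covered by starting at a later time.
\end{remark}

It follows that a solution can stop only by ceasing to be admissible.

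\begin{theorem}\label{exist}
Assume \eqref{str}, and let the data be defined for all $t \geq 0$, with $\varphi^b$ admissible. If $\partial M \neq \emptyset$, suppose also that a subsolution exists for every $T$, and that $\varphi^b = \varphi^s$ and $f(\lambda[\varphi^b]) = \varphi^s_t + \psi$ on $\partial M \times \{0\}$. Then \eqref{eq}--\eqref{ib} has a unique maximal admissible solution
\[ u \in C^\infty(\bM \times (0,T^*)) \cap C^{2,1}(\bM \times [0,T^*)), \]
and either $T^* = \infty$ or $\inf_{\bM \times [0,T^*)} \mathrm{dist}(\lambda[u], \partial\Gamma) = 0$. If $\sup_{\partial \Gamma} f = -\infty$, then $T^* = \infty$.
\end{theorem}

Thus, under \eqref{str} and \eqref{nondeg}, equation \eqref{eqexp} is solvable for all time on every closed manifold, from any admissible $\varphi^b$ with $f(\lambda[\varphi^b]) > 0$. On a manifold with boundary the same holds for compatible data with a subsolution.

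The proof of Theorem~\ref{main} also applies to the Dirichlet problem
\begin{equation}\label{ell}
f(\lambda[u]) = \psi \mbox{ in } \bM, \qquad u = \varphi \mbox{ on } \partial M \neq \emptyset.
\end{equation}

\begin{theorem}\label{elliptic}
Assume \eqref{str}. Let $\ul u \in C^2(\bM)$ be admissible, with $f(\lambda[\ul u]) \geq \psi$ in $\bM$ and $\ul u = \varphi$ on $\partial M$.
\begin{enumerate}
\item[(i)] Every admissible solution $u \in C^4(\bM)$ of \eqref{ell} satisfies $|u|_{C^2(\bM)} \leq C$. Here $C$ depends only on $(\bM,g)$, $\chi$, $|\psi|_{C^2}$, $|\varphi|_{C^4}$, $|\ul u|_{C^2}$, a compact set $\mathcal K \subset \Gamma$ containing the values of $\lambda[\ul u]$, and $f$ near $\mathcal K$.
\item[(ii)] If $\inf \psi > \sup_{\partial \Gamma} f$, then \eqref{ell} has a unique admissible solution in $C^\infty(\bM)$.
\item[(iii)] Suppose $f$ is continuous on $\ol\Gamma$ and vanishes on $\partial \Gamma$. Let $0 \leq \psi \in C^{1,1}(\bM)$ and $\varphi \in C^{3,1}(\partial M)$. Then there is $u \in C^{1,1}(\bM)$ with $u = \varphi$ on $\partial M$ such that $\lambda[u] \in \ol\Gamma$ and $f(\lambda[u]) = \psi$ almost everywhere.
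\end{enumerate}
\end{theorem}

Part (iii) covers $f = (\sigma_k/\sigma_l)^{1/(k-l)}$, $0 \leq l < k \leq n$, on the G\aa rding cone $\Gamma_k$. Even for $\det \nabla^2 u = 0$ in a disc, neither the conclusion $u \in C^{1,1}$ nor the hypothesis $\varphi \in C^{3,1}$ can be improved in the H\"older scale; see \cite{CNS86}.

We now compare with earlier work. The parabolic estimates of \cite{GSS} were extended to more general lower order terms in \cite{BD, DJ, Jiao}. For nondegenerate elliptic equations, Guan \cite{Guan23} obtained the second order estimates without \eqref{extra}. He proved Theorem~\ref{elliptic}(ii) when either the sectional curvature is nonnegative or $\sum f_i \lambda_i \geq - o(|\lambda^-|) \sum f_i$, and he expected that this restriction could be dropped. Pidaparthy and Rubinstein \cite{PR} have recently treated very general nondegenerate equations in Euclidean domains. In \cite{GSS, Guan23, PR} the double normal derivative is estimated by Trudinger's method \cite{Tr}, and the resulting bound depends on nondegeneracy.

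For degenerate equations, global $C^{1,1}$ estimates in suitably convex Euclidean domains are due to Krylov \cite{Kr94, Kr95}, with a shorter proof by Ivochkina, Trudinger and Wang \cite{ITW}. Guan \cite{Guan98} treated the homogeneous Monge-Amp\`ere equation in nonconvex domains. Yuan \cite{Yuan20, Yuan22} treated general $f$ on manifolds whose boundary satisfies a concavity condition. We know of no earlier degenerate estimate for general $f$ and an arbitrary boundary, even in $\R^n$. A different problem, which we do not address, is to weaken the regularity of $\psi$ when $f = \sigma_k^{1/k}$; see \cite{JW, Lyu}.

Our boundary estimate follows the plan of Krylov and of \cite{ITW}. One shows that interior second derivatives are small compared with the double normal derivative, deduces that the normal derivative is semiconcave along the boundary, and finishes with a barrier. Those works use a smooth defining function of the domain which is a strict supersolution of every linearized equation. No such function is available here. The main new ingredient is the tensor barrier of Proposition~\ref{strip}. It is built from $u - \ul u$ and the distance to the boundary, and it gains only a logarithm, which turns out to be enough.

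For the gradient we first prove a H\"older estimate by the method of Ishii and Lions \cite{IL}, and then put a convex function of a sup-convolution into Bernstein's test function. The idea of adding to the weight a large multiple of the squared difference between $u$ and a nearby comparison function is found in Guo and Song \cite{GS}, for elliptic equations on closed Hermitian manifolds with $f > 0$ in $\Gamma$. Chu and Liu \cite{CL} also pass from a modulus of continuity to a gradient bound, by another route.

Sections~\ref{S2} and \ref{S3} contain the global and the boundary estimates for second derivatives, assuming a gradient bound. That bound is proved in Section~\ref{S4}, together with the existence theorems.

\section{Global estimates for second derivatives}\label{S2}

Let $u$ be as in Theorem~\ref{main}. The letters $C, c$ denote positive constants with the dependence stated there, and $O(\cdot)$ refers to such constants. Dependence on a further parameter is shown by a subscript, as in $C_\ep$. Points of a cylinder which are not on its parabolic boundary are called {\em interior}. When $\partial M \neq \emptyset$, $d$ is the distance to $\partial M$, and $d_0 > 0$ is fixed so that $d$ is smooth on $\{d \leq 2d_0\}$.

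If $\partial M \neq \emptyset$, we extend $\varphi^s$ to a function $\varphi$ on $\ol{M_T}$ with $|\varphi|_{C^4} \leq C$ and subtract it from $u$ and $\ul u$. This replaces $\chi$ by $\chi + \nabla^2 \varphi$ and $\psi$ by $\psi + \varphi_t$. We may therefore assume that
\[ u = \ul u = 0 \mbox{ on } \partial_s M_T, \qquad |\chi|_{C^2(\ol{M_T})} + |\psi|_{C^2(\ol{M_T})} \leq C, \]
where $\chi$ now depends on $t$.

Put $U = \nabla^2 u + \chi$, $\ul U = \nabla^2 \ul u + \chi$ and $F(A) = f(\lambda(A))$. The function $F$ is concave \cite{CNS3}. The matrix $F^{ij} = \partial F/\partial A_{ij}(U)$ is diagonal, with entries $f_i$, in an orthonormal frame $e_i$ that diagonalizes $U$. We write
\begin{gather*}
\cL w = F^{ij} \nabla_{ij} w - w_t, \qquad \langle Y, Z \rangle_F = F^{ij} Y_i Z_j, \qquad |Y|_F^2 = \langle Y, Y\rangle_F, \\
\cF = 1 + \sum f_i, \qquad \cG = \cF + \sum f_i |\lambda_i|, \qquad f_* = \min f_i.
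\end{gather*}
At an interior maximum of $w$ we have $\cL w \leq 0$. Concavity gives
\begin{equation}\label{conc}
F^{ij}(A_{ij} - U_{ij}) \geq F(A) - u_t - \psi \quad \mbox{whenever } \lambda(A) \in \Gamma.
\end{equation}
Differentiating \eqref{eq} once and commuting derivatives, we get
\begin{equation}\label{diff}
|\cL u_t| \leq C \cF, \qquad |\cL \nabla u| \leq C (1 + |\nabla u|) \cF.
\end{equation}
The equation and its time derivative also give
\begin{equation}\label{init}
|u|_{C^4(\bM)} + |u_t|_{C^2(\bM)} + |u_{tt}| \leq C \quad \mbox{at } t = 0.
\end{equation}

The subsolution enters through the next lemma. Its second part is a form of an alternative due to Guan \cite{Guan23}; see also \cite{GSS, Sz}.

\begin{lemma}\label{v}
We have $|u| \leq C$. Moreover there are a constant $1 \leq K \leq C$ and a function $\zeta$ with $|\zeta|_{C^2(\bM)} \leq C$ such that $v = K(u - \ul u) + \zeta$ has the following properties.
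\begin{enumerate}
\item[(a)] If $\partial M \neq \emptyset$, then $\cL v \leq - \cF$, $\; d \leq v \leq C d$, and $|u| + |u_t| \leq C d$.
\item[(b)] If $M$ is closed, then $0 \leq v \leq C$, $\;\cL v \leq - \cF + K f_*$, and $\cL v \leq - \cF + C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{conc}, $\cL(u - \ul u) \leq 0$, so $u \geq \ul u$.

(a) Admissibility gives $\Delta u \geq -C$. Comparison with the solution of $\Delta h = -1$, $h|_{\partial M} = 0$, yields $u \leq C d$. Hence $|u| \leq Cd$.

The matrices $\partial F/\partial A_{ij}(\ul U)$ belong to the set $\mathcal A$ of symmetric matrices with eigenvalues in $[c, 1/c]$. If $h$ is smooth and has no critical point on a compact set, then for large $N$ we have $a^{ij} \nabla_{ij} (1 - e^{-Nh}) < 0$ there, for all $a \in \mathcal A$. Apply this to $h = d$ on $\{d \leq d_0\}$. Apply it also to a positive function without critical points on $\bM$, which exists because $\bM$ is connected and has a boundary. Call the results $\zeta_1$ and $\zeta_2$. Then $\zeta_1 < \zeta_2$ on $\partial M$, and after multiplying $\zeta_1$ by a constant, $\zeta_1 > \zeta_2$ on $\{d = d_0\}$. A multiple of a regularized minimum of $\zeta_1$ and $\zeta_2$ is a function $\zeta_0 \in C^\infty(\bM)$ with
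\[ cd \leq \zeta_0 \leq Cd, \qquad a^{ij} \nabla_{ij} \zeta_0 \leq -1 \mbox{ for all } a \in \mathcal A. \]
For a small fixed $s > 0$, Taylor's formula gives $F(\ul U - s \nabla^2 \zeta_0) \geq F(\ul U) + s/2$. So for some uniform $\ep > 0$,
\begin{equation}\label{strict}
F(\ul U - s \nabla^2 \zeta_0 - \ep g) \geq \ul u_t + \psi + \ep.
\end{equation}
By \eqref{conc}, $\cL(u - \ul u + s \zeta_0) \leq - \ep \cF$. Take $v = K(u - \ul u + s\zeta_0)$ with $K$ large. Finally, $|u_t| \leq Cd$ on the parabolic boundary by \eqref{init}. So \eqref{diff} and the maximum principle give $|u_t| \leq Cv$.

(b) By compactness and $f_i > 0$, there is a uniform $\ep \in (0,1)$ such that $\lambda(\ul U - \ep g)$ stays in a small neighborhood of $\mathcal K$ and
$F(\ul U + e \otimes e - \ep g) \geq F(\ul U) + \ep$ for all unit vectors $e$. Use \eqref{conc} with this matrix, choosing $e$ with $|e|_F^2 = f_*$, and then with $\ul U - \ep g$. We obtain
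\[ \cL(u - \ul u) \leq - \ep \cF + f_*, \qquad \cL(u - \ul u) \leq - \ep \cF + C. \]
Take $K = 1/\ep$ and $\zeta = 0$.
\end{proof}

{\em In the rest of this section and in Section~\ref{S3} we assume $|\nabla u| \leq C$.} The proof of this bound in Section~\ref{S4} uses only what precedes.

When $\partial M \neq \emptyset$ we must work with the Hessian in space and time. Let $D$ be the connection of $\hat g = g + dt^2$, put $H = D^2 u$, and split vectors as $\xi = \xi' + \tau \partial_t$. The seminorm $|\xi|_F$ involves only $\xi'$. When $M$ is closed we use spatial vectors only, we set $D = \nabla$ and $\hat g = g$, and the number $r$ below is zero. In both cases $|Du| \leq C$. Symmetric tensors are identified with endomorphisms.

Fix an interior point $(x_0,t_0)$, a unit vector $\xi$, a number $r$, and a skew-symmetric endomorphism $P$ of $T_{x_0} M$. The {\em $(r,P)$-extension} of $\xi$ is the time-independent field $X = X' + \tau \partial_t$, where $X'(\exp_{x_0} Y)$ is the radial parallel translate of $\xi' + rY + PY$. At $(x_0,t_0)$,
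\[ X = \xi, \qquad \nabla_i X = r e_i + P e_i, \qquad F^{ij} \nabla_{ij} X = 0. \]
The parameters $r$ and $P$ play the roles of the time change and the rotation in Krylov's method. Prescribing the derivative of a null vector in a tensor maximum principle is also a device of Andrews \cite{An}.

\begin{lemma}\label{key}
At $(x_0,t_0)$, with a uniform constant $C_0$,
\[ \cL\big(H(X,X)\big) \geq 4 r H(\xi, \partial_t) - C_0 |\xi'|\, |(H\xi)'| \,\cF - C (1 + r^2 + |P|^2)\, \cG. \]
\end{lemma}

\begin{proof}
With $W = rI + P$,
\[ \cL\big(H(X,X)\big) = F^{ij} (D_{ij} H)(\xi,\xi) - D_{\xi\xi} u_t + 4 F^{ij} (D_i H)(We_j, \xi) + 2 F^{ij} H(We_i, We_j). \]
The curvature of $\hat g$ involves only spatial directions. By the Ricci identities, the difference $(D_{ij}H)(\xi,\xi) - (D_{\xi\xi} H)(e_i,e_j)$ consists of bounded terms and of terms $H(\xi, Z)$, $H(e_i, Z)$, $H(e_j,Z)$. Here $Z$ is the spatial vector obtained by applying the curvature tensor to the other three of $e_i, e_j, \xi, \xi$. Therefore
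\[ F^{ij} (D_{ij} H)(\xi,\xi) \geq F^{ij} (D_{\xi\xi} U)_{ij} - C_0 |\xi'|\,|(H\xi)'|\, \cF - C \cG. \]
Next, $F^{ij} (D_\xi U)_{ij} = H(\xi,\partial_t) + O(1)$ by \eqref{eq}, and $F^{ij} U(e_i, Pe_j) = 0$. Hence
\begin{align*}
F^{ij} (D_i H)(We_j, \xi) &= r H(\xi, \partial_t) + F^{ij} (D_\xi U)(e_i, Pe_j) + O(|W| \cF), \\
F^{ij} H(We_i, We_j) &= F^{ij} U(Pe_i, Pe_j) + O(|W|^2 \cG).
\end{align*}
Let $U(s)$ be the matrix of $U$ in a parallel frame along the geodesic with initial velocity $\xi$. Then $F(e^{-sP} U(s) e^{sP}) = u_t + \psi$ along this geodesic. Differentiate twice and use concavity:
\[ F^{ij} \big[ (D_{\xi\xi} U)_{ij} + 4 (D_\xi U)(e_i, Pe_j) + 2 U(Pe_i, Pe_j) + 2 U(e_i, P^2 e_j) \big] \geq D_{\xi\xi}(u_t + \psi). \]
Since $|F^{ij} U(e_i, P^2 e_j)| \leq |P|^2 \cG$, the lemma follows.
\end{proof}

We turn this into a maximum principle. It shows that a barrier $B$ has to be strict only where $F^{ij}$ almost annihilates $B\xi$.

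\begin{lemma}\label{mp}
Let $B$ be a positive definite symmetric tensor of class $C^{2,1}$ on a closed cylinder in $\ol{M_T}$. Suppose that
\begin{equation}\label{Lam}
\Lambda = \max \frac{H(\xi,\xi) + |Du|^2 |\xi|^2}{B(\xi,\xi)}
\end{equation}
is attained at an interior point by a unit vector $\xi$, and put $p = B\xi$. Suppose that for some $(r,P)$-extension $X$ of $\xi$ with $|r| + |P| \leq C_1$, the quantity
\[ \cI := \cL\big(B(X,X)\big) + C_0 |\xi'|\,|p'|\, \cF + 4 |r \langle p, \partial_t \rangle| \]
satisfies $\cI \leq C_1 \cF$ at this point. Suppose also that, for some $\gamma > 0$, either $|p|_F^2 > \gamma \cF$ or $\cI \leq - \gamma \cF$. Then $\Lambda \leq C_{\gamma, C_1}$.
\end{lemma}

\begin{proof}
Assume $\Lambda > 0$, and let constants depend on $C_1$. Put $\cE = \sum_a |\nabla D_a u|_F^2$, summed over an orthonormal frame of $\hat g$. Maximality in $\xi$ gives $H \xi = \Lambda p - |Du|^2 \xi$. Hence
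\begin{equation}\label{pE}
\Lambda^2 |p|_F^2 \leq 2 \cE + C \cF.
\end{equation}
By the Schwarz inequality, $\cG \leq C\cF + C \sqrt{\cE \cF}$. By \eqref{diff} and $\cL |X|^2 \geq 0$,
\[ \cL(|Du|^2 |X|^2) \geq 2 \cE - C \cF - C \sqrt{\cE \cF}. \]
The function $H(X,X) + |Du|^2|X|^2 - \Lambda B(X,X)$ has a local maximum at our point. So Lemma~\ref{key} gives
\[ \cE \leq C \cF + \Lambda \cI. \]
If $\cI \leq - \gamma \cF$, then $\gamma \Lambda \leq C$. Otherwise $|p|_F^2 > \gamma\cF$, and \eqref{pE} gives $\gamma \Lambda^2 \leq C + 2C_1 \Lambda$.
\end{proof}

The following is a space-time version of the global estimates in \cite{Guan14, GSS, Guan23}.

\begin{proposition}\label{global}
Let $\Omega = \ol{M_T}$ or $\Omega = \{d \geq s\} \times [0,T]$. If $\mu \geq 0$ and $H \leq \mu \hat g$ on the parabolic boundary of $\Omega$, then $H \leq C(1 + \mu) \hat g$ in $\Omega$, with $C$ independent of $s$.
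\end{proposition}

\begin{proof}
Take $B(\xi,\xi) = b |\xi'|^2 + (1 + v) \tau^2$, with $b = e^{Av}$ and $A = C_0 + 1$. Since $\hat g \leq B \leq C \hat g$, it is enough to bound $\Lambda$ in \eqref{Lam} when the maximum is interior. Choose
\[ r = 0, \qquad PY = \langle Z, Y \rangle \xi' - \langle \xi', Y \rangle Z, \qquad Z = - A \nabla v. \]
Then $\nabla b = - bZ$ and $\cL b = b (A \cL v + |Z|_F^2)$, while
\[ \nabla |X'|^2 = 2|\xi'|^2 Z - 2\langle Z, \xi'\rangle \xi', \qquad
\cL |X'|^2 = 2 |\xi'|^2 |Z|_F^2 + O(|\xi|_F \sqrt{\cF}). \]
Thus
\[ \cL(b|X'|^2) = b |\xi'|^2 \big(A \cL v + (1 - 4 + 2) |Z|_F^2\big) + O(|\xi|_F \sqrt{\cF}), \]
and, since $p' = b \xi'$,
\[ \cI \leq b|\xi'|^2 (A \cL v + C_0 \cF) + \tau^2 \cL v + C |p|_F \sqrt{\cF}
\leq - \cF + C |p|_F \sqrt{\cF}. \]
The last step uses Lemma~\ref{v}. In the closed case we also used $\tau = 0$ and $f_* \leq |\xi|_F^2 \leq |p|_F \sqrt{\cF}$. Lemma~\ref{mp} now applies.
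\end{proof}

We can now finish the proof of \eqref{est} for closed $M$, given the gradient bound. Proposition~\ref{global} and $\Delta u \geq - C$ give $|\nabla^2 u| \leq C$. The tangent plane of $F$ at $\ul U$ then bounds $u_t = F(U) - \psi$ from above. For the lower bound, consider the minimum of $u_t + Av$. By \eqref{init} we may assume that it is attained at an interior point. There $0 \leq C \cF + A(C - \cF)$ by \eqref{diff} and Lemma~\ref{v}(b), so $\cF \leq C$ once $A$ is fixed large. Since $\cL(u - \ul u) \leq 0$, at that point
\[ u_t \geq \ul u_t + F^{ij}(U_{ij} - \ul U_{ij}) \geq - C. \]
Hence $u_t \geq -C$ everywhere.

\section{Second order boundary estimates}\label{S3}

Let $\partial M \neq \emptyset$ and $\Omega_s = \{d \leq s\} \times [0,T]$. In $\Omega_{d_0}$ put $\nu = \nabla d$ and $\kappa = \nabla^2 d$, so that $\kappa \nu = 0$. Write $u_\nu = \langle \nabla u, \nu\rangle$ and $\nabla^\top u = \nabla u - u_\nu \nu$. By \eqref{diff}, for each fixed smooth vector field $Y$,
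\begin{equation}\label{Yu}
|\cL (Yu)| \leq C \cG.
\end{equation}

We begin with a variant of the barrier of Guan \cite{Guan14, Guan23}.

\begin{lemma}\label{Psi}
In $\Omega_{d_0}$ we have $|\nabla^\top u| \leq C d$, and there is a function $\Psi$ with
\[ d \leq \Psi \leq C d, \qquad \cL \Psi \leq - \cG, \qquad \sum f_i |\nabla_i \Psi| \leq C \cG. \]
\end{lemma}

\begin{proof}
By a partition of unity, choose vector fields $Y_\alpha \perp \nu$ with $\sum Y_\alpha \otimes Y_\alpha = g - \nu \otimes \nu$. Let $S = \sum (Y_\alpha u)^2 = |\nabla^\top u|^2$. At a given point there is an index $l$ such that $\nu_i^2 \leq 1/2$ for $i \neq l$. Since $\nabla_i (Y_\alpha u) = \lambda_i \langle e_i, Y_\alpha \rangle + O(1)$, \eqref{Yu} gives
\[ \cL S \geq \frac12 \sum_{i \neq l} f_i \lambda_i^2 - C \cG. \]
Now $\cL v = K \sum f_i \lambda_i + O(\cF)$ and $\cF \leq - \cL v$. So $|\sum f_i \lambda_i| \leq - C \cL v$, and for every $\eta > 0$,
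\[ \cG \leq - C \cL v + 2 \sum_{i \neq l} f_i |\lambda_i| \leq - C_\eta \cL v + \eta \sum_{i \neq l} f_i \lambda_i^2. \]
Hence $\Psi = Av - S$ satisfies $\cL \Psi \leq - \cG$ for large $A$.

On the parabolic boundary of $\Omega_{d_0}$ we have $|Y_\alpha u| + S \leq Cd$, so $\Psi \geq d$ there if $A$ is large. By \eqref{Yu} and the maximum principle, $|Y_\alpha u| \leq C \Psi \leq C d$ in $\Omega_{d_0}$. Thus $S \leq Cd^2$, and after increasing $A$ we have $\Psi \geq d$ throughout. The last inequality of the lemma follows from the formula for $\nabla_i(Y_\alpha u)$.
\end{proof}

The functions $\ul u$ and $\zeta$ vanish on the boundary and have bounded Hessians. So the lemma gives
\begin{equation}\label{tanv}
|\nabla^\top v| \leq Cd.
\end{equation}
On $\partial_s M_T$ we have $u = 0$, and the bound $|\nabla^\top u| + |u_t| \leq Cd$ yields
\begin{equation}\label{mixed}
|\nabla^\top u_\nu| + |\partial_t u_\nu| \leq C.
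\end{equation}
Hence all components of $H$ on $\partial_s M_T$ are bounded, except perhaps $H(\nu,\nu)$. Put
\[ m = 1 + \max_{\partial_s M_T} H(\nu,\nu)^+. \]
By \eqref{init}, Proposition~\ref{global} and $\Delta u \geq -C$,
\begin{equation}\label{Cm}
H \leq C m \hat g, \qquad |\nabla^2 u| \leq Cm \qquad \mbox{in } \ol{M_T}.
\end{equation}
It remains to prove $m \leq C$. None of the constants below depends on $m$.

The next proposition is the central step.

\begin{proposition}\label{strip}
There are uniform constants $\theta \in (0,1/2)$ and $d_1 \in (0,d_0]$ with the following property. For $0 < \ep \leq d_1$, let
\[ \delta = d + \ep, \qquad \sigma = v + \ep, \qquad
k = \frac{2}{\theta} + \theta^2 \log \frac{\delta}{\ep} - \theta^3 \log \frac{\sigma}{\ep}. \]
Then in $\Omega_{d_1}$,
\begin{gather}
k \geq \frac1\theta + \frac{\theta^2}{2} \log \Big(1 + \frac d\ep\Big), \label{k}\\
H \leq (Cm + C_\ep) \big(\sigma \hat g + k^{-1} \nu \otimes \nu\big), \label{HB}
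\end{gather}
where $C$ is independent of $\ep$.
\end{proposition}

\begin{proof}
Since $\delta \leq \sigma \leq C \delta$, \eqref{k} holds for small $\theta$. Let $B = \sigma \hat g + k^{-1} \nu \otimes \nu$, and define $\Lambda$ by \eqref{Lam} on $\Omega_{d_1}$.

Suppose first that the maximum lies on the parabolic boundary. On $\{d = 0\}$ we have $k = 2/\theta$ and $H \leq C \hat g + m\, \nu \otimes \nu$. On $\{d = d_1\}$ we have $B \geq d_1 \hat g$, and \eqref{Cm} applies. At $t = 0$ we use \eqref{init}. In each case $\Lambda \leq Cm + C/\ep$, once $\theta$ and $d_1$ have been fixed.

Suppose now that the maximum is attained at an interior point by a unit vector $\xi$. We verify the hypotheses of Lemma~\ref{mp}. In this computation $C$ is independent of $\theta$, $d_1$ and $\ep$. At the point put $z = \langle \xi, \nu \rangle/k$. Then
\[ p = \sigma \xi + z \nu, \qquad |z| \leq \theta. \]
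Choose
\[ P = 0, \qquad r = \frac{\theta^2 z}{4 \delta}, \]
and let $q = \langle X, \nu \rangle$, so that $B(X,X) = \sigma |X|^2 + q^2/k$. We have
\begin{align*}
\cL(\sigma |X|^2) &= \cL v + 4 r \langle \nabla v, \xi \rangle_F + 2 \sigma r^2 \sum f_i, \\
\cL(q^2/k) &= 2 z \cL q - z^2 \cL k + \frac2k |\nabla q - z \nabla k|_F^2, \\
\nabla q &= \kappa \xi' + r \nu, \qquad \cL q = 2 r \cL d + O(\cF), \\
\cL k &= \frac{\theta^2}{\delta} \cL d - \frac{\theta^2}{\delta^2} |\nu|_F^2 - \frac{\theta^3}{\sigma} \cL v + \frac{\theta^3}{\sigma^2} |\nabla v|_F^2.
\end{align*}
The quantity $\cL d$ has no sign, but by the choice of $r$ it cancels in $2z \cL q - z^2 \cL k$. Furthermore,
\[ 2 \sigma r^2 \leq \frac{C \theta^4 z^2}{\sigma}, \qquad |p| \leq \sigma + \theta, \qquad |r \langle p, \partial_t \rangle| \leq |r| \sigma \leq C \theta^2. \]
Using $\cL v \leq - \cF$ and $k \geq 1/\theta$, we obtain
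\begin{equation}\label{I}
\begin{aligned}
\cI \leq{}& - \cF + C(\theta + \sigma) \cF + (C \theta^4 - \theta^3) \frac{z^2}{\sigma} \cF \\
& + \frac{\theta^2}{\delta} |z \nabla v|_F \sqrt{\cF} + \frac{\theta^2}{\delta^2} |z \nu|_F^2 + 2\theta\, |\nabla q - z \nabla k|_F^2.
\end{aligned}
\end{equation}
In particular $\cI \leq C_\ep \cF$.

Assume in addition that $|p|_F^2 \leq \ep^2 \cF$. From $z \nu = p - \sigma \xi$ and \eqref{tanv},
\[ |z \nu|_F \leq 2 \sigma \sqrt{\cF}, \qquad
|z \nabla v|_F \leq C |z\nu|_F + C d \sqrt{\cF} \leq C \sigma \sqrt{\cF}. \]
Consequently
\[ |\nabla q - z \nabla k|_F \leq C \sqrt{\cF} + \frac{C}{\delta} \big(|z\nu|_F + |z \nabla v|_F\big) \leq C \sqrt{\cF}, \]
and the second line of \eqref{I} is at most $C \theta \cF$. Since $\sigma \leq C d_1$, we can fix $\theta$ and $d_1$ so small that $\cI \leq - \cF/2$ and $d_1 \leq 1/2$. Lemma~\ref{mp}, with $\gamma = \ep^2$, gives $\Lambda \leq C_\ep$.
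\end{proof}

We deduce a weak interior estimate in the sense of Krylov \cite{Kr94}.

\begin{corollary}\label{weak}
For all $s, \eta > 0$ we have $H \leq (\eta m + C_{s,\eta}) \hat g$ where $d \geq s$.
\end{corollary}

\begin{proof}
Let $s' \leq \min\{s, d_1\}$. On $\{d = s'\}$, \eqref{k} and \eqref{HB} give
\[ H \leq (Cm + C_\ep) \Big( Cs' + \ep + \frac{2}{\theta^2 \log(1 + s'/\ep)} \Big) \hat g. \]
The second factor can be made as small as we wish by choosing first $s'$ and then $\ep$. Now apply Proposition~\ref{global} on $\{d \geq s'\}$, recalling that its constant does not depend on $s'$.
\end{proof}

Next we bound two tangential derivatives of $u_\nu$ from above. In $\R^n$ this is done in \cite{ITW} with infinitesimal isometries. We use Lemma~\ref{key} in their place.

\begin{proposition}\label{semi}
For all $\eta > 0$ and $t \in [0,T]$, the Hessian of $u_\nu(\cdot,t)|_{\partial M}$ in the induced metric is at most $(\eta m + C_\eta) g$.
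\end{proposition}

\begin{proof}
Let $s \in (0,d_1]$ be small. For spatial vectors $\xi \perp \nu$ in $\Omega_s$, define
\[ Q(\xi) = \nabla^2 u(\xi,\xi) - u_\nu \kappa(\xi,\xi), \qquad G(\xi) = |\xi|^2 - 2 d\, \kappa(\xi,\xi). \]
Then $Q$ is the intrinsic Hessian of $u$ on the level sets of $d$, and $\frac12 |\xi|^2 \leq G(\xi) \leq 2 |\xi|^2$. We claim that
\begin{equation}\label{claim}
Q \leq \Lambda \Psi G \mbox{ in } \Omega_s, \qquad \Lambda = C_2 \sqrt{s}\, m + C_s,
\end{equation}
for suitable constants, with $C_2 \geq 2$ independent of $s$.

On $\{d = 0\}$ we have $Q = 0$. At $t = 0$ we have $Q(\xi) \leq Cd|\xi|^2$ by \eqref{init}. On $\{d = s\}$ we use Corollary~\ref{weak} with $\eta = s^{3/2}$. So \eqref{claim} holds on the parabolic boundary. If it fails, then
\[ \beta = \max (Q/G - \Lambda \Psi) > 0 \]
is attained at an interior point $(x_0,t_0)$ by a unit vector $\xi \perp \nu$, and $Q(\xi) > 0$.

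By Proposition~\ref{strip} with $\ep = s$,
\[ \nabla^2 u \leq N := \Lambda_1 (s g + \nu \otimes \nu), \qquad \Lambda_1 = Cm + C_s \geq 1/s. \]
By \eqref{Cm}, $0 \leq N - \nabla^2 u \leq C \Lambda_1 g$. Since $Q(\xi) > 0$, we also have $(N - \nabla^2 u)(\xi,\xi) \leq C \Lambda_1 s$. The Schwarz inequality for the form $N - \nabla^2 u$ therefore bounds the whole vector $(\nabla^2 u)\xi$, and we get
\begin{equation}\label{small}
|(\nabla^2 u) \xi| \leq C \Lambda_1 \sqrt{s}, \qquad \beta \leq 2Q(\xi) \leq C \Lambda_1 s.
\end{equation}

Let $X$ be the $(0,P)$-extension of $\xi$ with
\[ PZ = \langle \nu, Z \rangle \kappa \xi - \langle \kappa \xi, Z \rangle \nu. \]
Then $q = \langle X, \nu \rangle$ satisfies $q = 0$, $\nabla q = 0$ and $|\cL q| \leq C \cF$ at $x_0$. The field $Y = X - q \nu$ is orthogonal to $\nu$ everywhere, and at $(x_0,t_0)$,
\[ \cL\big(\nabla^2 u(Y,Y)\big) = \cL\big(\nabla^2 u(X,X)\big) - 2 \nabla^2 u(\xi,\nu) \cL q. \]
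Also $|\cL(u_\nu \kappa(Y,Y))| \leq C \cG$ by \eqref{Yu}. So Lemma~\ref{key} and \eqref{small} give
\[ \cL\big(Q(Y)\big) \geq - C \Lambda_1 \sqrt{s}\, \cG. \]
At $x_0$ we have $\nabla |Y|^2 = 2 \kappa(\xi,\xi) \nu$. Hence $|\nabla (G(Y))| \leq Cd$, and clearly $|\cL(G(Y))| \leq C \cF$. By Lemma~\ref{Psi},
\[ \cL\big(\Psi G(Y)\big) \leq - \tfrac12 \cG + C s\, \cG \leq - \tfrac14 \cG \]
for small $s$. The function $Q(Y) - (\Lambda \Psi + \beta) G(Y)$ has a local maximum at $(x_0,t_0)$, so
\[ 0 \geq \big(\tfrac14 \Lambda - C \Lambda_1 \sqrt{s}\big) \cG. \]
This is impossible if $C_2$ and $C_s$ in \eqref{claim} are large, and the claim follows.

In Fermi coordinates $(y,d)$ the matrix of $Q$ is $\partial_a \partial_b u - \Gamma_{ab}^c(y,d) \partial_c u$, where $a,b,c < n$. Divide \eqref{claim} by $d$ and let $d \to 0$. Since $u = 0$ on the boundary, we find that the Hessian of $u_\nu|_{\partial M}$ is at most $C \Lambda g$. It remains to choose $s$ small in terms of $\eta$.
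\end{proof}

We can now bound $m$. Let $H(\nu,\nu)$ attain its maximum over $\partial_s M_T$ at $(x_0,t_0)$. By \eqref{init} we may assume $t_0 > 0$. Take normal coordinates $y$ on $\partial M$ centered at $x_0$, and extend them to be constant along normal geodesics. Consider the cylinder
\[ \Omega = \{|y| \leq c,\; d \leq d_0\} \times [0,t_0]. \]
Let $\ell$ be the tangential gradient of $u_\nu$ at $(x_0,t_0)$, which is bounded by \eqref{mixed}. Put
\[ w = u_\nu - u_\nu(x_0,t_0) - \ell \cdot y, \qquad \Lambda = \eta m + C_\eta \geq 1. \]
On $\{d = 0\}$, Proposition~\ref{semi} and \eqref{mixed} give $w \leq \Lambda |y|^2 + C(t_0 - t)$. At $t = 0$ we have $w(y,d,0) \leq w(y,0,0) + Cd$, and $w \leq C$ everywhere. Thus
\[ w \leq C \Lambda (|y|^2 + t_0 - t + d) \]
on the parabolic boundary of $\Omega$. Since $\cL w \geq - C \cG$, Lemma~\ref{Psi} and the maximum principle yield
\[ w \leq C \Lambda (|y|^2 + t_0 - t) + C' \Lambda \Psi \quad \mbox{in } \Omega, \]
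with $C$ and $C'$ independent of $\eta$. Set $y = 0$ and $t = t_0$, divide by $d$, and let $d \to 0$. We get
\[ m \leq 1 + C (\eta m + C_\eta). \]
Choosing $\eta = 1/(2C)$ gives $m \leq C$. With \eqref{Cm} and Lemma~\ref{v}, this proves Theorem~\ref{main}, subject to the gradient bound.

\section{Gradient estimates and existence}\label{S4}

We no longer assume a bound for $\nabla u$. Whether or not $M$ is closed, Lemma~\ref{v} gives
\begin{equation}\label{vboth}
0 \leq v \leq C, \qquad \cL v \leq - \cF + K f_*, \qquad |\nabla v - K \nabla u| \leq C.
\end{equation}

Embed $\bM$ in a closed Riemannian manifold of the same dimension, with distance $\rho$. Extend $\chi(\cdot,t)$ and $\psi(\cdot,t)$ with uniformly bounded $C^1$ norms. Let $x_0, y_0 \in M$ be points with $\rho_0 = \rho(x_0,y_0)$ small, and let $\Pi$ be parallel transport along the minimizing geodesic from $x_0$ to $y_0$. For $x$ near $x_0$ put
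\[ y(x) = \exp_{y_0}(\Pi \exp_{x_0}^{-1} x), \qquad \tilde u(x,t) = u(y(x),t), \qquad R(x) = \rho(x,y(x))^2. \]
Then at $x_0$,
\begin{equation}\label{couple}
\nabla R = 0, \qquad \nabla^2 R \leq C \rho_0^2 g, \qquad \cL(\tilde u - u) \geq - C \rho_0 \cF.
\end{equation}
The first two relations follow from the first and second variation of energy along parallel fields. For the third, note that $\nabla^2 \tilde u(x_0) = \Pi^* \nabla^2 u(y_0)$, and apply \eqref{conc} with $A = \Pi^* U(y_0)$, for which $F(A) = (u_t + \psi)(y_0)$.

\begin{lemma}\label{holder}
There is a uniform $\alpha \in (0,1/2]$ such that $|u(y,t) - u(x,t)| \leq C \rho(x,y)^\alpha$.
\end{lemma}

\begin{proof}
Let
\[ L = \sup_{x \neq y,\; t} \frac{u(y,t) - u(x,t)}{\rho(x,y)^\alpha (1 + v(x,t))}, \]
and suppose $L$ is large. The supremum is attained at some $(x_0,y_0,t_0)$ with $x_0 \neq y_0$. Since $L \rho_0^\alpha \leq C$, the distance $\rho_0$ is small. If $t_0 = 0$, or if one of the two points lies on $\partial M$, then the numerator is at most $C \rho_0$ and $L \leq C$.

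Otherwise $\tilde u - u - L R^{\alpha/2}(1 + v)$ has an interior maximum at $(x_0,t_0)$. At this point let
\[ S = \nabla^2 (\tilde u - u) - L \rho_0^\alpha \nabla^2 v. \]
By \eqref{couple}, $S \leq C \alpha L \rho_0^\alpha g$. The time derivative at the maximum is nonnegative, so
\begin{equation}\label{S1}
F^{ij} S_{ij} \geq \cL(\tilde u - u) - L \rho_0^\alpha \cL v \geq - C \rho_0 \cF + L \rho_0^\alpha (\cF - K f_*).
\end{equation}

Let $e$ be the unit vector at $x_0$ pointing to $y_0$. Moving $x_0$ alone in the direction $e$ gives
\[ \nabla_e u + L \rho_0^\alpha \nabla_e v = \alpha L \rho_0^{\alpha - 1}(1 + v) > 0. \]
So $\nabla_e v \geq - C$ by \eqref{vboth}. Moving $x_0$ and $y_0$ toward each other at unit speed gives
\[ S(e,e) \leq - 4 \alpha L \rho_0^{\alpha - 2} \big((1 - \alpha)(1 + v) + \rho_0 \nabla_e v\big) \leq - \alpha L \rho_0^{\alpha - 2}. \]
For a form $N \geq 0$ we have $F^{ij} N_{ij} \geq f_* N(e,e)$. Taking $N = C\alpha L \rho_0^\alpha g - S$, we get
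\[ F^{ij} S_{ij} \leq \alpha L \rho_0^\alpha (C \cF - \rho_0^{-2} f_*). \]
Together with \eqref{S1}, this gives
\[ (1 - C \alpha - C/L) \cF + (\alpha \rho_0^{-2} - K) f_* \leq 0, \]
with $C$ independent of $\alpha$. Fix $\alpha$ small. Since $\rho_0^\alpha \leq C/L$, the inequality fails for large $L$.
\end{proof}

\begin{proposition}\label{grad}
We have $|\nabla u| \leq C$ in $\ol{M_T}$.
\end{proposition}

\begin{proof}
Let $L = \max |\nabla u|$. On the parabolic boundary $|\nabla u| \leq C$. By \eqref{diff}, $\cL \sqrt{1 + |\nabla u|^2} \geq - C(1 + L) \cF$. So when $\partial M \neq \emptyset$, comparison with $v$ gives
\begin{equation}\label{layer}
|\nabla u| \leq C + C (1 + L) d.
\end{equation}

For $\ep > 0$ define
\[ w(x,t) = \max_{y \in \bM} \Big\{ u(y,t) - \frac{\rho(x,y)^2}{2\ep} \Big\} - u(x,t) \geq 0. \]
If $y$ is a maximizer and $\rho = \rho(x,y)$, then $\rho^2/(2\ep) \leq C \rho^\alpha$ by Lemma~\ref{holder}. Hence
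\begin{equation}\label{wsmall}
w + \rho + \rho^2/\ep \leq C \ep^{\alpha/2}.
\end{equation}
Let $A \geq 1$, $N = 8 A^2 (K+1)^2$ and $\phi(s) = As + Ns^2$. We shall fix $A$ first, then choose $\ep$ small, and then suppose that $L$ is large in terms of both. For small $\ep$ we have $w \leq A/(2N)$, so $A \leq \phi'(w) \leq 2A$ and $0 \leq \phi(w) \leq 1$.

Let
\[ \Phi = \log |\nabla u| - Av + \phi(w) \]
attain its maximum at $(x_0,t_0)$, and let $y_0$ be a maximizer in the definition of $w(x_0,t_0)$. At $(x_0,t_0)$ we have $|\nabla u| \geq c_A L$. For large $L$, it follows that $t_0 > 0$. If there is a boundary, \eqref{layer} also gives $d(x_0) \geq c_A/C$. By \eqref{wsmall}, $y_0 \in M$ when $\ep$ is small, and then $|\nabla u(y_0,t_0)| = \rho_0/\ep$.

The function $\tilde w = \tilde u - R/(2\ep) - u$ touches $w$ from below at $(x_0,t_0)$. So $\Phi$ still has a local maximum there when $w$ is replaced by $\tilde w$. By \eqref{couple} and \eqref{wsmall}, at this point
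\[ \cL \tilde w \geq - \tfrac14 \cF, \qquad |\nabla \tilde w + \nabla u| \leq C/\ep, \qquad
\Theta := \nabla \log |\nabla u| = A \nabla v - \phi' \nabla \tilde w. \]
Diagonalize $U$ and put $V_i = \nabla_i \nabla u = \lambda_i e_i + O(1)$. By \eqref{diff},
\[ \cL \log |\nabla u| \geq \sum f_i \Big( \frac{|V_i|^2}{|\nabla u|^2} - 2 \Theta_i^2 \Big) - C \cF. \]
If $|\nabla_i u| \leq |\nabla u|/2$, then
\[ |\Theta_i| = \frac{|\langle V_i, \nabla u \rangle|}{|\nabla u|^2} \leq \frac{|V_i|/2 + C}{|\nabla u|}, \qquad \mbox{so} \qquad
2 \Theta_i^2 \leq \frac{|V_i|^2}{|\nabla u|^2} + C. \]
If $|\nabla_i u| > |\nabla u|/2$ and $L$ is large, then $|\nabla_i v| \leq 2K |\nabla_i \tilde w|$, so $2 \Theta_i^2 \leq N |\nabla_i \tilde w|^2$. Therefore
\[ \cL \log |\nabla u| \geq - N |\nabla \tilde w|_F^2 - C \cF. \]
For large $L$ we also have $|\nabla \tilde w| \geq |\nabla u|/2$. Since $\phi'' = 2N$, we conclude that
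\begin{align*}
0 &\geq - C \cF + A (\cF - K f_*) - \tfrac12 A \cF + N |\nabla \tilde w|_F^2 \\
&\geq \big(\tfrac12 A - C\big) \cF + \big(\tfrac14 N |\nabla u|^2 - AK\big) f_*.
\end{align*}
Here $C$ does not depend on $A$ or $\ep$. Fixing $A > 2C$, we reach a contradiction when $L$ is large.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\begin{proof}[Proof of Theorem~\ref{exist}]
Standard parabolic theory \cite{Lie} gives an admissible solution for a short time, smooth for $t > 0$. This is the only place where the compatibility conditions are used. Uniqueness follows from the maximum principle.

Suppose $T^* < \infty$, and take $t_1 \in (0,T^*)$ as a new initial time. If $\partial M \neq \emptyset$, a subsolution on $\bM \times [0,T^*]$ lies below $u$, so it is still a subsolution for the new problem. If $M$ is closed, then $u(\cdot,t_1) - A(t - t_1)$ is a subsolution for large $A$, and $u \leq u(\cdot,t_1) + A(t - t_1)$ by comparison. In both cases Theorem~\ref{main} gives \eqref{est} on $\bM \times [t_1,T^*)$.

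If $\lambda[u]$ stays away from $\partial \Gamma$, it therefore stays in a compact subset of $\Gamma$, and the equation is uniformly parabolic and concave. The Evans-Krylov theorem up to the boundary \cite{Ev, Kr83, Lie} and Schauder theory bound all derivatives. The solution then continues past $T^*$, a contradiction. Finally, $f(\lambda[u]) = u_t + \psi$ is bounded on $\bM \times [0,T^*)$. So $\lambda[u]$ does stay away from $\partial\Gamma$ if $\sup_{\partial \Gamma} f = - \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
(i) Repeat the proof of Theorem~\ref{main} with the variable $t$ deleted. Thus $\cL = F^{ij} \nabla_{ij}$, $D = \nabla$ and $\tau = 0$, the terms containing $\partial_t$ or $t_0 - t$ are absent, and there is no initial slice. Every other step is unchanged.

(ii) By \eqref{strict}, $\ul u - s \zeta_0$ is a strict subsolution with boundary values $\varphi$. Approximate it in $C^2(\bM)$ by smooth functions, and correct their boundary values by terms that are small in $C^2$. We may thus assume that $\ul u$ is smooth. It is then a subsolution of each of the problems
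\[ f(\lambda[u]) = (1 - a) f(\lambda[\ul u]) + a \psi, \qquad u|_{\partial M} = \varphi \qquad (0 \leq a \leq 1), \]
and it solves the one with $a = 0$. The right-hand sides are at least $\inf \psi > \sup_{\partial\Gamma} f$. By (i), $\lambda[u]$ stays in a fixed compact subset of $\Gamma$. The Evans-Krylov and Schauder estimates and the continuity method give a smooth solution. It is unique by the maximum principle.

(iii) Choose smooth $\psi_j > 0$, bounded in $C^2$ and converging uniformly to $\psi$. Choose smooth $\varphi_j$, bounded in $C^4$ and converging to $\varphi$ in $C^3$. As in (ii), there are smooth functions with boundary values $\varphi_j$ which converge in $C^2$ to a strict subsolution. For large $j$ they are subsolutions for the data $(\psi_j, \varphi_j)$. The solutions $u_j$ given by (ii) are bounded in $C^2(\bM)$ by (i). A subsequence converges in $C^1$ to some $u \in C^{1,1}(\bM)$. By the stability of viscosity solutions, $\lambda[u] \in \ol\Gamma$ and $f(\lambda[u]) = \psi$ wherever $u$ is twice differentiable, hence almost everywhere.
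\end{proof}

\end{document}
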